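# Uniform Lipschitz bounds for strongly competing systems by a two-point maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dias and Tavares that bounded positive solutions of strongly competing elliptic systems with variable coefficients are locally Lipschitz, uniformly in the competition parameter. The maximum principle, applied to $\sqrt{u_i(x)u_j(y)}$, gives a sharp bound on the product $u_iu_j$, and the gradient bound follows from it. The proof uses no monotonicity formula, blow-up argument or preliminary Hölder estimate. It works in every dimension and for every exponent $\gamma>0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open. For $\beta<0$ consider the system

$$
-\operatorname{div}(A(x)\nabla u_i)=f_i(x,u_i)+\beta\,a(x)\,u_i^{\gamma}\sum_{j\ne i}u_j^{\gamma+1},\qquad i=1,\dots,l. \tag{1}
$$

As in [DT], we assume that:

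- $A$ is symmetric, bounded, Lipschitz and uniformly elliptic;
- $f_i\in C(\Omega\times\mathbb R)$ and $\sup_x|f_i(x,t)|=O(t)$ as $t\to0$;
- $a\in C^1(\Omega)$ and $\inf a>0$.

**Theorem 1.** *Let $N\ge1$ and $\gamma>0$. Let $\{u_\beta\}_{\beta<0}$ be positive solutions of (1) with $\sup_\beta\|u_\beta\|_{L^\infty(\Omega)}\le m$. Then for every $K\Subset\Omega$ there is $C>0$ such that*

$$
\sup_{\beta<0}\|\nabla u_{i,\beta}\|_{L^\infty(K)}\le C,\qquad i=1,\dots,l.
$$

### Previous results

Uniform Hölder bounds were proved in [NTTV] for the cubic system with $A=I$, and in [CPT] for variable coefficients. Soave and Zilio [SZ1] proved the Lipschitz bound for the Laplacian with constant couplings, when $\gamma\ge1$ and $\gamma N/(\gamma+1)\le2$. They noted that the last condition can be dropped if $f_i\le0$.

Dias and Tavares [DT, Theorem 1.1] proved Theorem 1 when $\gamma\ge1$ and $\gamma N/(\gamma+1)<2$. To my knowledge this is the best previous result for variable coefficients. Their proof is by contradiction and blow-up. It uses the uniform Hölder bounds, Liouville theorems, an Almgren monotonicity formula, a perturbed Alt–Caffarelli–Friedman monotonicity formula, and the structure of the segregated limits.

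For the Laplacian, Zhang and Zhang later removed the dimensional restriction by a new blow-up argument, as reported in the introduction of [Z]. The paper [Z] adapts that method to asymmetric Lotka–Volterra systems, using an Alt–Caffarelli–Friedman type formula. For symmetric Lotka–Volterra systems there is a proof by Kato's inequality and the maximum principle [WZ].

### What is new

The main contribution is the proof. Its only outside ingredients are three classical facts about a single linear equation: interior regularity, Harnack's inequality and the maximum principle. It also removes the restrictions on $N$ and $\gamma$ in [DT], and it allows measurable, nonsymmetric couplings (Theorem 2).

We first prove that $|\beta|(u_iu_j)^{\gamma+1}\le C$ for $i\ne j$. For the Laplacian and $\gamma=1$, Soave and Zilio [SZ2, Theorem 1.1] deduced this estimate from the Lipschitz bound. We argue in the opposite order.

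The following computation motivates the method. Let $u,v$ be smooth, positive and subharmonic, and suppose that

$$
\log u(x)+\log v(y)-2\log\varphi(|x-y|)
$$

has a local maximum with $x\ne y$. The first-order conditions and subharmonicity give

$$
\Delta\log u(x)+\Delta\log v(y)\ge-8(\varphi'/\varphi)^2.
$$

Moving $x$ and $y$ as mirror images of each other, the second-order conditions give

$$
\Delta\log u(x)+\Delta\log v(y)\le 8\varphi''/\varphi-8(\varphi'/\varphi)^2 .
$$

The quadratic terms cancel exactly, so no such maximum exists if $\varphi''<0$. An interior maximum must therefore lie on the diagonal $x=y$, where the competition term controls it.

Doubling variables with a concave modulus is the method of Ishii and Lions [IL], and the mirror motion is the reflection coupling of [LR]. The Ishii–Lions method was used in place of a monotonicity formula in [ATU], for a two-phase problem governed by the infinity Laplacian. In Section 5 we also subtract the other components from $u_i$ to obtain a supersolution, a device familiar from Lotka–Volterra systems [CTV].

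## 2. The local statement and the tools

Write $B_r=B_r(0)$ and $L=\operatorname{div}(A\nabla\,\cdot\,)$.

**Theorem 2.** *Let $\gamma>0$, $\kappa>0$ and $\Lambda\ge1$. In $B_1\subset\mathbb R^N$, let $A$ be symmetric and $\Lambda$-Lipschitz, and let $a_{ij}$ and $c_i$ be measurable, with*

$$
\Lambda^{-1}I\le A\le\Lambda I,\qquad \Lambda^{-1}\le a_{ij}\le\Lambda,\qquad |c_i|\le\Lambda .
$$

*Let $u_1,\dots,u_l\in H^1_{\rm loc}(B_1)$ be weak solutions of*

$$
Lu_i=\kappa\sum_{j\ne i}a_{ij}\,u_i^\gamma u_j^{\gamma+1}+c_iu_i,\qquad 0\le u_i\le\Lambda. \tag{2}
$$

*Then, with $C=C(N,l,\gamma,\Lambda)$,*

$$
\kappa(u_iu_j)^{\gamma+1}\le C\quad(i\ne j)\qquad\text{and}\qquad|\nabla u_i|\le C\qquad\text{in }B_{1/2}.
$$

**Theorem 2 implies Theorem 1.** Choose $r_0>0$ so that the closed $r_0$-neighbourhood $K'$ of $K$ lies in $\Omega$. On $K'$ the function $a$ lies between two positive constants, and $|f_i(x,t)|\le dt$ for $0\le t\le m$ and some $d$. For $x_0\in K$, the functions $u_{i,\beta}(x_0+r_0\,\cdot)$ solve (2) with

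$$
\kappa=|\beta|,\qquad a_{ij}=r_0^2a,\qquad c_i=-r_0^2f_i(\cdot,u_{i,\beta})/u_{i,\beta},
$$

where all coefficients are evaluated at $x_0+r_0x$. The constant $\Lambda$ can be chosen independently of $\beta$ and $x_0$. ∎

From now on, $C$ denotes constants depending only on $N,l,\gamma,\Lambda$. Adding a dummy variable if necessary, we assume $N\ge2$. We use the following classical facts.

**(E) Interior regularity** [GT, Theorems 8.8, 8.32, 9.11 and Lemma 9.16]. Suppose that $w\in H^1_{\rm loc}$ and that $w$ and $Lw$ are bounded. Then $w\in W^{2,s}_{\rm loc}$ for all $s<\infty$, so $w\in C^1$. Moreover $Lw=\operatorname{tr}(AD^2w)+b\cdot\nabla w$ a.e., where $b=\operatorname{div}A$ satisfies $|b|\le C$. For $B_r(z)\subset B_1$,

$$
|\nabla w(z)|\le C\Big(r^{-1}\operatorname*{osc}_{B_r(z)}w+r\,\|Lw\|_{L^\infty(B_r(z))}\Big).
$$

In particular, this regularity applies to each $u_i$.

**(H) Harnack's inequality** [GT, Theorem 8.20]. If $w>0$ and $|Lw|\le C_0r^{-2}w$ in $B_{4r}(z)\subset B_1$, then $w\le C(N,\Lambda,C_0)\,w(z)$ in $B_r(z)$.

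**(M) Bony's maximum principle** [B, Li]. Let $\mathcal P=\sum p_{kn}\partial_k\partial_n+\sum p_k\partial_k$ have bounded measurable coefficients, with $(p_{kn})$ positive semidefinite. Let $\Phi$ have a local maximum at $\zeta$ and belong to $W^{2,s}$ near $\zeta$ for all $s<\infty$. If $\mathcal P\Phi\ge F$ a.e. near $\zeta$ and $F$ is continuous, then $F(\zeta)\le0$.

**Normalization.** For $z\in B_{1/2}$ put $P=(4\Lambda)^{-1/2}A(z)^{1/2}$. The functions $u_i(z+Px)$ solve a system of the form (2) in $B_1$, with the same $\kappa$ and with $4\Lambda^2$ in place of $\Lambda$. The new matrix is $A(z)^{-1/2}A(z+Px)A(z)^{-1/2}$. Hence it suffices to prove each bound in Theorem 2 **at the origin, assuming $A(0)=I$**.

## 3. A barrier in two variables

Assume $A(0)=I$ and put $\sigma=A^{1/2}$. Both $\sigma$ and $\sigma^{-1}$ are $C$-Lipschitz and equal $I$ at the origin.

For $x\ne y$ let $r=|x-y|$ and $e=(x-y)/r$. Let $R=R(x,y)$ be the orthogonal reflection across the hyperplane $\sigma(y)e^\perp$. It depends continuously on $(x,y)$ off the diagonal, and

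$$
R\sigma(y)\xi=\sigma(y)\xi\quad\text{for }\xi\perp e,\qquad R\sigma(y)^{-1}e=-\sigma(y)^{-1}e. \tag{3}
$$

For functions $\Phi(x,y)$ define

$$
\mathcal M\Phi=L_x\Phi+L_y\Phi+2\sum_{k,n}\big(\sigma(x)R\sigma(y)\big)_{kn}\,\partial_{x_k}\partial_{y_n}\Phi,
$$

$$
\mathcal D\Phi=\sigma(x)\nabla_x\Phi-R\sigma(y)\nabla_y\Phi .
$$

The second-order part of $\mathcal M$ has quadratic form $(\xi,\eta)\mapsto|\sigma(x)\xi+R\sigma(y)\eta|^2\ge0$. Thus (M) applies to $\mathcal M$.

For $\lambda\ge1$ put $\rho=1/(8\lambda)$ and $Q=\overline{B_\rho}\times\overline{B_\rho}$, and let

$$
\omega(x,y)=|x-y|-\lambda|x-y|^2+|x|^2+|y|^2 .
$$

In $Q$ we have $\tau:=1-2\lambda r\in[\frac12,1]$. Off the diagonal, $\nabla_x\omega=\tau e+2x$ and $\nabla_y\omega=-\tau e+2y$. Hence $\omega$ is $2$-Lipschitz in each variable on $Q$, and

$$
|x|^2+|y|^2\le\omega\le1,\qquad \omega\ge\rho^2\ \text{ on }\partial Q,\qquad |\nabla_y\omega|\ge\tfrac14\ \text{ for }x\ne y. \tag{4}
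$$

**Lemma 3.** *One can choose $\lambda=\lambda(N,\Lambda)$ so that*

$$
\mathcal M\omega+\frac{|\mathcal D\omega|^2}{\omega}\le-3\Lambda\qquad\text{a.e. in }Q.
$$

*Proof.* All constants in this proof depend only on $N$ and $\Lambda$, and not on $\lambda$. Let $\delta=|x|+|y|$. We have $\sigma(x)e=e+O(\delta)$ and $\sigma(y)^{\pm1}e=e+O(\delta)$, so (3) gives $R\sigma(y)e=-e+O(\delta)$. Therefore

$$
\mathcal D\omega=\tau\big(\sigma(x)e+R\sigma(y)e\big)+O(\delta)=O(\delta).
$$

Since $\delta^2\le2\omega$, this gives $|\mathcal D\omega|^2/\omega\le C$.

Let $E=\sigma(x)-R\sigma(y)$, and complete $e$ to an orthonormal basis $e,e_2,\dots,e_N$. By the above and (3),

$$
Ee=2e+O(\delta),\qquad Ee_k=(\sigma(x)-\sigma(y))e_k=O(r).
$$

On a function $\phi(x-y)$, the second-order part of $\mathcal M$ equals $\operatorname{tr}(E^TE\,D^2\phi)$. For $\phi(z)=|z|-\lambda|z|^2$, the Hessian at $x-y$ has eigenvalue $-2\lambda$ along $e$ and $\tau/r$ on $e^\perp$. The first-order terms and $\mathcal M(|x|^2+|y|^2)$ are bounded. Thus

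$$
\mathcal M\omega\le-2\lambda|Ee|^2+\frac{\tau}{r}\sum_{k=2}^N|Ee_k|^2+C\le-2\lambda(4-C\delta)+C\le-8\lambda+C,
$$

because $\lambda\delta\le\frac14$. Now take $\lambda$ large. ∎

We fix this $\lambda$, and with it $\rho\le\frac18$, $Q$ and $\omega$.

## 4. The product bound

Define the length $\varepsilon$ by

$$
\kappa\,\varepsilon^{2\gamma+2}=1 .
$$

The first bound of Theorem 2 then reads as follows.

**Proposition 4.** *For $i\ne j$ we have $u_iu_j\le C\varepsilon^2$ in $B_{1/2}$.*

*Proof.* The claim is trivial for $\varepsilon>1$, so let $\varepsilon\le1$. By the normalization, it suffices to prove it at the origin with $A(0)=I$. Write $u=u_i$ and $v=u_j$, and set

$$
G(x,y)=\sqrt{u(x)v(y)},\qquad T=\max_Q\frac{G}{\varepsilon+\omega}.
$$

Since $G(0,0)\le T\varepsilon$, it suffices to show that $T\le C$.

We may assume $T>\Lambda/\rho^2$. By (4), the maximum is then attained at an interior point $(\bar x,\bar y)$ of $Q$. Near this point $G$ is positive, and hence lies in $W^{2,s}$ for all $s<\infty$. The function $G-T\omega$ has a maximum at $(\bar x,\bar y)$, and at that point

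$$
T\varepsilon\le G=T(\varepsilon+\omega)\le2T. \tag{5}
$$

*The maximum lies on the diagonal.* Suppose $\bar x\ne\bar y$. Direct differentiation gives

$$
L_xG=\frac G2\,\frac{Lu}{u}(x)-\frac{|\sigma(x)\nabla_xG|^2}{G},\qquad
\partial_{x_k}\partial_{y_n}G=\frac{\partial_{x_k}G\;\partial_{y_n}G}{G},
$$

and the analogous formula for $L_yG$. Adding these,

$$
\mathcal MG=\frac G2\Big(\frac{Lu}{u}(x)+\frac{Lv}{v}(y)\Big)-\frac{|\mathcal DG|^2}{G}. \tag{6}
$$

By (2), $Lu\ge-\Lambda u$ and $Lv\ge-\Lambda v$. With Lemma 3 we obtain, a.e. near $(\bar x,\bar y)$,

$$
\mathcal M(G-T\omega)\ge\Lambda(3T-G)+\Big(T\frac{|\mathcal D\omega|^2}{\omega}-\frac{|\mathcal DG|^2}{G}\Big).
$$

The right side is continuous near $(\bar x,\bar y)$. At that point $\mathcal DG=T\mathcal D\omega$ and $T\omega\le G\le2T$, so the right side is at least $\Lambda T>0$. This contradicts (M).

*The estimate on the diagonal.* Hence $\bar x=\bar y=:z$. By maximality and the Lipschitz bound on $\omega$, we have $G(x,z)-G(z,z)\le2T|x-z|$, and likewise in $y$. So

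$$
|\nabla_xG(z,z)|\le2T,\qquad|\nabla_yG(z,z)|\le2T. \tag{7}
$$

Let $g(x)=G(x,x)=\sqrt{u(x)v(x)}$. The same differentiation as for (6) gives, a.e. near $z$,

$$
Lg=\frac g2\Big(\frac{Lu}{u}+\frac{Lv}{v}\Big)-\frac{\big|\sigma(x)(\nabla_xG-\nabla_yG)(x,x)\big|^2}{g}.
$$

This time we keep the competition between $u$ and $v$ in (2):

$$
\frac12\Big(\frac{Lu}{u}+\frac{Lv}{v}\Big)\ge\frac{\kappa}{2\Lambda}(uv)^{\gamma-1}(u^2+v^2)-\Lambda\ge\frac\kappa\Lambda\, g^{2\gamma}-\Lambda. \tag{8}
$$

The function $g-2T|x|^2$ has a local maximum at $z$, and $L|x|^2\le C$. By (M), (7) and (5),

$$
\frac\kappa\Lambda\,g(z)^{2\gamma+1}\le\Lambda g(z)+\frac{16\Lambda T^2}{g(z)}+CT\le\frac{CT}{\varepsilon}.
$$

On the other hand, (5) gives $\kappa g(z)^{2\gamma+1}\ge\kappa(T\varepsilon)^{2\gamma+1}=T^{2\gamma+1}/\varepsilon$. Hence $T^{2\gamma}\le C$. ∎

## 5. The gradient bound

It remains to show that $|\nabla u_i(0)|\le C$ when $A(0)=I$. If $\varepsilon>\rho/4$, then $\kappa\le C$, so $|Lu_i|\le C$ and (E) gives the claim. We therefore assume $\varepsilon\le\rho/4\le1/32$.

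By Proposition 4, there is a constant $C_1\ge2$ such that the height $h=C_1\varepsilon$ satisfies

$$
u_iu_j\le h^2\qquad\text{in }B_{1/2},\quad i\ne j. \tag{9}
$$

In particular, at each point of $B_{1/2}$ at most one component exceeds $h$. Also $\kappa u_i^\gamma u_j^{\gamma+1}\le\kappa h^{2\gamma}u_j\le C\varepsilon^{-2}u_j$, so (2) gives

$$
|Lu_i|\le\frac{C}{\varepsilon^{2}}\Big(\varepsilon+\sum_{j\ne i}u_j\Big)\qquad\text{in }B_{1/2}. \tag{10}
$$

### Step 1. If $z\in B_{1/4}$ and $u_i(z)\le h$, then $|\nabla u_i(z)|\le C$.

Let $S=\varepsilon+\sum_ju_j$ and $S_0=S(z)$. By (10), $|LS|\le C\varepsilon^{-2}S$ in $B_{8\varepsilon}(z)\subset B_{1/2}$. So (H) gives $S\le CS_0$ in $B_{2\varepsilon}(z)$. By (10) and (E), there is a constant $C_2\ge1$ such that, for all $j$,

$$
|Lu_j|\le\frac{CS_0}{\varepsilon^2},\qquad|\nabla u_j|\le\frac{C_2S_0}{\varepsilon}\qquad\text{in }B_\varepsilon(z). \tag{11}
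$$

Let $u_k(z)$ be the largest of the values $u_j(z)$. If $u_k(z)\le h$, then $S_0\le C\varepsilon$ and (11) proves the claim.

Otherwise $k\ne i$ and $u_k(z)>2\varepsilon$. Put $r=\varepsilon^2/(C_2S_0)\le\varepsilon$. By (11), in $B_r(z)$ we have

$$
u_k\ge u_k(z)-\varepsilon\ge\frac{u_k(z)}{2}\ge\frac{S_0}{2(l+1)}.
$$

In this ball, (9) gives $0\le u_i\le C\varepsilon^2/S_0\le Cr$, and (11) gives $|Lu_i|\le C/r$. Now (E) on $B_r(z)$ proves the claim.

### Step 2. For every $i$, $\operatorname{osc}_{B_\varepsilon}u_i\le C\varepsilon$.

Let

$$
\psi=\Lambda^2\sum_{j\ne i}\min(u_j,h).
$$

Then $0\le\psi\le C\varepsilon$. By Step 1, $\psi$ is $C$-Lipschitz in $B_{1/4}$. In the open set $\{u_i>h\}\cap B_{1/4}$, (9) gives $u_j<h<u_i$ for all $j\ne i$. There $\psi=\Lambda^2\sum_{j\ne i}u_j$, and by (2),

$$
L(u_i-\psi)\le\kappa\Lambda\sum_{j\ne i}(u_iu_j)^\gamma(u_j-u_i)+C\le C. \tag{12}
$$

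For a large constant $T=T(N,l,\gamma,\Lambda)$, let $(\bar x,\bar y)$ be a maximum point on $Q$ of

$$
\Psi(x,y)=u_i(x)-u_i(y)+\psi(y)-T\omega(x,y).
$$

We have $\Psi(0,0)\ge0$, while $\Psi\le C-T\rho^2<0$ on $\partial Q$. So the maximum point is interior.

Suppose $\bar x\ne\bar y$. Since $\psi$ is $C$-Lipschitz, maximality in $y$ gives

$$
|\nabla u_i(\bar y)+T\nabla_y\omega(\bar x,\bar y)|\le C.
$$

By (4), $|\nabla u_i(\bar y)|\ge T/4-C$. For $T$ large, Step 1 then forces $u_i(\bar y)>h$. So near $(\bar x,\bar y)$, the function $\Psi$ lies in $W^{2,s}$ for all $s<\infty$, and (12) applies. Using also $Lu_i\ge-\Lambda^2$ and Lemma 3, we get

$$
\mathcal M\Psi=Lu_i(x)-L(u_i-\psi)(y)-T\mathcal M\omega\ge-C+3\Lambda T\ge1
$$

a.e. near $(\bar x,\bar y)$, if $T$ is large. This contradicts (M).

Hence $\bar x=\bar y$, and $\max_Q\Psi\le\psi(\bar y)\le C\varepsilon$. For $x,y\in B_\varepsilon$ it follows that

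$$
u_i(x)-u_i(y)\le C\varepsilon+T\omega(x,y)\le C\varepsilon .
$$

### Step 3. Conclusion.

If $u_i(0)\le h$, then Step 1 gives $|\nabla u_i(0)|\le C$.

If $u_i(0)>h$, then $u_j(0)<h$ for all $j\ne i$. By Step 2, these components satisfy $u_j\le C\varepsilon$ in $B_\varepsilon$. So (10) gives $|Lu_i|\le C/\varepsilon$ in $B_\varepsilon$. By (E) and Step 2,

$$
|\nabla u_i(0)|\le C\Big(\varepsilon^{-1}\operatorname*{osc}_{B_\varepsilon}u_i+\varepsilon\,\|Lu_i\|_{L^\infty(B_\varepsilon)}\Big)\le C .
$$

This proves Theorem 2, and hence Theorem 1. ∎
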